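\documentclass[11pt]{article}

\usepackage{amsthm,amsmath}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\HC}{{\rm HC}}
\newcommand{\HCt}{{\rm HC}_n^{\rm thres}}

\begin{document}

\begin{center}
{\bf A SHORT PROOF THAT THRESHOLD HIGHER CRITICISM IS OPTIMAL
IN A HETEROGENEOUS SETTING}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Chan (2023) determined the detection boundary of a sparse exponential family
mixture in which sample sizes vary across hypotheses, and showed that higher
criticism (HC) attains it after thresholding on sample size. We give a short
proof of both halves of this theorem, with no added assumptions. That all tests
fail beyond the boundary follows from one pointwise inequality between the
likelihood ratio and the rate function. That threshold HC succeeds within the
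boundary follows from a Neyman--Pearson comparison and Chebyshev's inequality.
The argument does not truncate the likelihood ratio, locate the maximizer that
defines the boundary, or use empirical process theory.
\end{abstract}

\section{Introduction}

Donoho and Jin (2004) showed that the higher criticism (HC) test statistic
attains the boundary of Ingster (1997) for detecting sparse Gaussian mixtures.
Count data were studied by Arias-Castro and Wang (2015) and by Donoho and Kipnis
(2022), who left open whether HC is optimal for comparing frequency tables with
low counts. Chan (2023) treated such problems as heterogeneous, in that
hypotheses with larger samples carry more information. His main result
(Theorem 2 there) identifies the optimal phase transition curve, and shows that
it is attained by maximizing HC over thresholds on the sample size.
That theorem is the subject of this paper.

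Most of the original proof is spent on the failure of all tests beyond the curve.
The log-likelihood ratio is truncated at a level depending on the sample size.
The truncation probability, the mean and the variance are then bounded in turn,
with a third moment estimate and with separate cases according to the positions
of $2\theta$ and $3\theta$ relative to the truncation level. The null behavior
of HC is taken from an almost sure theorem of Cs\'{a}ki (1977).

We start instead from the Hellinger distance, following Cai and Wu (2014); see
Ditzhaus and Janssen (2018) for an equivalent criterion. Cai and Wu evaluated
this distance from uniform asymptotics of the likelihood ratio at null quantiles.
Kotekal (2021) evaluated it from a large deviation principle for the
log-likelihood ratio, together with a moment condition. We need neither.
Our observation is that the definition of the curve is already a pointwise bound
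on the likelihood ratio, and that rescaling the sample size removes the
constraint in this definition (Lemma \ref{point}). One exponential moment then
finishes the argument.

For the power of HC we apply Chebyshev's inequality at a single p-value level,
as in Donoho and Jin (2004) and Chan (2023). The simplification here is to use
the Neyman--Pearson lemma to treat all hypotheses above the threshold alike.
We then need only a lower bound on their number, and only the lower bound in
Cram\'{e}r's Theorem. The null behavior of HC is obtained from two union bounds.
One uses a square root form of the binomial tail bound, of the type in
Okamoto (1959). The other is the rank argument that Chan (2023, Section 5) gave
for a different statistic. Both are proved below.

\subsection{Layout}

Section 2 sets up the problem and states the theorem. Section 3 bounds the
threshold HC test statistic under the global null. Section 4 proves the theorem.

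\subsection{Notations}

The $k$-fold convolution of a distribution $F$ is $F^k$, and $\#A$ is the size
of a set $A$. The least integer not below $x$ is $\lceil x \rceil$. Probability
and expectation under the global null are $P_0$ and $E_0$, and probability under
the global alternative is $P_1$. We drop the subscript when only sample sizes are
involved. Under $Q_t$ the variables $X_1,X_2,\ldots$ are i.i.d. with
distribution $F_t$, and $S_k=X_1+\cdots+X_k$. Limits are as
$n \rightarrow \infty$ unless stated otherwise, and dependence on $n$ is often
suppressed.

\section{The phase transition in a heterogeneous setting}

Let $F_0$ be a non-degenerate distribution on the real line, and let
$$\psi(t)=\log \int e^{tx} dF_0(x), \qquad
dF_t(x)=e^{tx-\psi(t)}dF_0(x) \quad \mbox{for } t \in \Theta=\{t:\psi(t)<\infty\}.
$$
The rate function of $F_0$ is $I(\nu)=\sup_{t \in \Theta}[t\nu-\psi(t)] \geq 0$.
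Fix a non-zero $\theta \in \Theta$ such that $F_{\theta}$ has a finite mean
$\mu(\theta)$, and put
$$h(\nu)=\theta \nu-\psi(\theta).
$$
The likelihood ratio of $X_1,\ldots,X_k$ under $Q_{\theta}$ against $Q_0$ is
$e^{kh(S_k/k)}$. We have $h \leq I$, and by Jensen's inequality equality holds at
$\mu(\theta)$. The common value there is the Kullback--Leibler divergence of
$F_{\theta}$ from $F_0$, which is positive and finite.

We observe i.i.d. pairs $(K_i,Y_i)$, $1 \leq i \leq n$, distributed as $(K,Y)$.
The sample size $K$ is a positive integer, and given $K=k$,
$$Y \sim (1-\epsilon)F_0^k+\epsilon F_{\theta}^k.
$$
The global null is $H_0$: $\epsilon=0$, and the global alternative is
$H_1$: $\epsilon=n^{-\beta}$. The distribution of $K$ is the same under both.
It is governed by a function $J$ and a constant $a_0>0$ through the three
conditions of Chan (2023).

\smallskip \noindent
(A1) $J$ vanishes on $[0,a_0]$.

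\smallskip \noindent
(A2) On $[a_0,\infty)$ the derivative $J'$ is continuous, and increases strictly
from $0$ to $\infty$.

\smallskip \noindent
(A3) Writing $P(K=k)=\alpha_{kn}n^{-J(k/\log n)}$, we have
$\gamma_n:=\sup_{k \geq a_0 \log n} \frac{|\log \alpha_{kn}|}{k} \rightarrow 0$.

\smallskip \noindent
In particular $J$ is non-negative, continuous and convex, with $J(0)=0$ and
$J(a)/a \rightarrow \infty$ as $a \rightarrow \infty$. For real $\nu$ and $a>0$,
let
$$g(\nu,a)=aI(\nu)+J(a), \qquad
f_{\theta}(\nu,a)=ah(\nu)+\tfrac{1}{2}[1-g(\nu,a)].
$$
The phase transition curve is
\begin{equation} \label{bJ}
b_J(\theta)=\sup \{ f_{\theta}(\nu,a): g(\nu,a) \leq 1 \}.
\end{equation}
At $\nu=\mu(\theta)$ and $a=\min(a_0,1/I(\nu))$ we have $0<g \leq 1$ and
$f_{\theta}=\frac{1}{2}(1+g)$. Hence
\begin{equation} \label{half}
b_J(\theta)>\tfrac{1}{2}.
\end{equation}

The p-values are two-sided and randomized. Let $V_i$ be independent
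Uniform(0,1) variables, independent of the data, and let
$$p_i^+=F_0^{K_i}((Y_i,\infty))+V_iF_0^{K_i}(\{Y_i\}), \qquad
p_i=2\min(p_i^+,1-p_i^+).
$$
Under $H_0$ and given the sample sizes, the $p_i$ are i.i.d. Uniform(0,1).
Let $A_k=\{i:K_i \geq k\}$ and $n_k=\#A_k$, and let
$p_{(1)k} \leq p_{(2)k} \leq \cdots$ be the sorted p-values indexed by $A_k$.
With an empty maximum read as $-\infty$, the threshold HC test statistic is
\begin{equation} \label{HC}
\HCt=\max_{k \geq 1} \ \max_{1 \leq i \leq n_k/2}
\frac{i-n_kp_{(i)k}}{\sqrt{n_kp_{(i)k}(1-p_{(i)k})}}.
\end{equation}
The risk of a test statistic $T$ is $\inf_c[P_0(T \geq c)+P_1(T<c)]$. We call $T$
asymptotically powerful if its risk tends to 0, and asymptotically powerless if
its risk tends to 1.

\begin{thm}[Chan 2023, Theorem 2] \label{main}
Assume {\rm (A1)--(A3)} and let $0<\beta<1$. Every test statistic is
asymptotically powerless when $\beta>b_J(\theta)$, whereas $\HCt$ is
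asymptotically powerful when $\beta<b_J(\theta)$.
\end{thm}

{\sc Remarks}. Chan (2023) restricts attention to $a_0I(\mu(\theta)) \leq 1$,
which we do not need to assume. Nor do we assume that $2\theta \in \Theta$ or
that the supremum in (\ref{bJ}) is attained.

The only limit theorem we use is Cram\'{e}r's Theorem, in the following form.
For any $F_0$ and any real $\nu$, the limit of
$k^{-1}\log Q_0(S_k \geq k\nu)$ is $-\sup_{t \geq 0}[t\nu-\psi(t)]$; see Cerf and
Petit (2011). Thus if $I(\nu)<\infty$ then
\begin{equation} \label{cramer}
Q_0(S_k \geq k\nu) \geq e^{-k[I(\nu)+o(1)]} \mbox{ as } k \rightarrow \infty.
\end{equation}

\section{An upper bound of $\HCt$ under the global null}

\begin{lem} \label{null}
$P_0(\HCt \geq (\log n)^3) \rightarrow 0$.
\end{lem}

\begin{proof}
Condition on the sample sizes. There are at most $n$ distinct non-empty sets
$A_k$, and so at most $n^2$ variables $z=n_kp_{(i)k}$. Let $x=\sqrt{3\log n}$.
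We claim that with probability tending to 1, all of them satisfy
\begin{equation} \label{two}
\sqrt{i} \leq \sqrt{z}+x \quad \mbox{and} \quad z \geq (\log n)^{-2}.
\end{equation}

The first inequality can fail only if $\sqrt{i}>x$ and a Binomial$(n_k,y/n_k)$
variable $B$ is at least $i$, where $y=(\sqrt{i}-x)^2$. Apply Markov's inequality
to $w^B$ with $w=\sqrt{i/y}$. Since $\log w \geq 1-w^{-1}$,
$$P_0(B \geq i) \leq e^{y(w-1)-i\log w} \leq e^{-(\sqrt{i}-\sqrt{y})^2}=n^{-3}.
$$
The total failure probability is therefore at most $n^{-1}$.

For the second inequality let $r_j=\#\{l:K_l \geq K_j\}$, so that $r_j \leq n_k$
for $j \in A_k$. Failure requires $r_jp_j<(\log n)^{-2}$ for some $j$. The $l$th
largest sample size has $r_j \geq l$, so this has probability at most
$(\log n)^{-2}\sum_{l=1}^n l^{-1} \rightarrow 0$.

A positive term in (\ref{HC}) has $p_{(i)k}<i/n_k \leq \frac{1}{2}$.
Under (\ref{two}) it is thus at most
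$$\sqrt{2}\,\frac{i-z}{\sqrt{z}} \leq \sqrt{2}\Big(2x+\frac{x^2}{\sqrt{z}}\Big)
=O((\log n)^2). \qedhere
$$
\end{proof}

\section{Proof of Theorem \ref{main}}

Write $b=b_J(\theta)$, and from now on let $\epsilon=n^{-\beta}$.

\subsection{Asymptotically powerless}

Suppose that $b<\beta<1$, and let $\delta=\beta-b$ and $s=1-\frac{\delta}{2}$.
Note that $b<s<1$. The next two lemmas are proved in Section 4.3.

\begin{lem} \label{point}
For every $(\nu,a)$ with $g=g(\nu,a)<\infty$, the number $x=ah(\nu)-\beta$
satisfies
$$\min(x,2x) \leq s(g-1)-\delta.
$$
\end{lem}

\begin{lem} \label{moment}
Let $G=g(\frac{Y}{K},\frac{K}{\log n})$. Then $E_0n^{sG} \leq n^{o(1)}$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{main} for $\beta>b$]
The likelihood ratio of one pair $(K,Y)$ is $1+\epsilon(L-1)$, where
$L=e^{Kh(Y/K)}$. Let $D$ be the squared Hellinger distance between the null and
alternative distributions of this pair. We have $(\sqrt{1+y}-1)^2 \leq y^2$ for
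$y \geq -1$, and $(\sqrt{1+y}-1)^2 \leq y$ for $y \geq 0$. Hence
$$D=E_0\big(\sqrt{1+\epsilon(L-1)}-1\big)^2
\leq \epsilon^2+E_0\min(\epsilon L,\epsilon^2L^2).
$$
Apply Lemma \ref{point} at $(\nu,a)=(\frac{Y}{K},\frac{K}{\log n})$, where
$\epsilon L=n^x$. This gives
$$n\min(\epsilon L,\epsilon^2L^2) \leq n^{1-s-\delta+sG}=n^{-\delta/2}n^{sG}.
$$
By Lemma \ref{moment} and (\ref{half}),
$$nD \leq n^{1-2\beta}+n^{-\delta/2+o(1)} \rightarrow 0.
$$
The squared Hellinger distance between $P_0$ and $P_1$ is
$2-2(1-\frac{D}{2})^n \leq nD$, and Hellinger distance bounds total variation
distance. So every test statistic has risk at least $1-\sqrt{nD} \rightarrow 1$.
\end{proof}

\subsection{Asymptotically powerful}

By Lemma \ref{null} we only need to show that
$P_1(\HCt \geq (\log n)^3) \rightarrow 1$. We may take $\theta>0$, because
replacing $(Y_i,V_i)$ by $(-Y_i,1-V_i)$ reverses the sign of $\theta$ and changes
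neither the p-values nor $b$.

\begin{proof}[Proof of Theorem \ref{main} for $\beta<b$]
By (\ref{bJ}) and (\ref{half}) there is a pair $(\nu,a)$ with
$g=g(\nu,a) \leq 1$ and $f_{\theta}(\nu,a)>\max(\beta,\frac{1}{2})$.
With $\ell=ah(\nu)$, this means that $\ell>\frac{g}{2} \geq 0$ and
$$\delta:=\ell-\beta+\tfrac{1}{2}(1-g)>0.
$$
Let $k=\lceil a\log n \rceil$ and $u=Q_0(S_k \geq k\nu)$. On the event
$\{S_k \geq k\nu\}$ the likelihood ratio $e^{kh(S_k/k)}$ is at least $n^{\ell}$.
This and (\ref{cramer}) give
\begin{equation} \label{u}
1 \geq Q_{\theta}(S_k \geq k\nu) \geq n^{\ell}u, \qquad
u \geq n^{-aI(\nu)+o(1)}.
\end{equation}

Consider testing $F_0$ against $F_{\theta}$ at level $u$ from $j \geq k$
observations. By the Neyman--Pearson lemma, a most powerful test rejects when the
upper tail p-value of $S_j$ is at most $u$. Its power is at least $n^{\ell}u$,
since rejecting when $S_k \geq k\nu$ is a competing test. Let
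$\Delta=\frac{1}{4}\epsilon n^{\ell}u$. As $p_i \leq 2p_i^+$, once
$n^{\ell} \geq 4$ we have
\begin{equation} \label{NP}
P_1(p_i \leq 2u \,|\, K_i=j) \geq 2(1-\epsilon)u+\epsilon n^{\ell}u
\geq 2u+2\Delta \quad \mbox{for all } j \geq k.
\end{equation}

Next apply (A3) at the sample size $\lceil \max(a,a_0)\log n \rceil \geq k$.
By (A1) and the continuity of $J$, we get $En_k \geq n^{1-J(a)+o(1)}$. This tends
to infinity because $1-J(a) \geq aI(\nu) \geq \ell>0$. Since $n_k$ is binomial,
$P(n_k \geq \frac{1}{2}En_k) \rightarrow 1$. Condition on any sample sizes for
which $m:=n_k \geq \frac{1}{2}En_k$; the bounds below are uniform over these.
By (\ref{u}), $mu \geq n^{1-g+o(1)}$, and as $g \leq 1$,
\begin{equation} \label{Z}
Z:=\frac{m\Delta}{\sqrt{mu}}=\tfrac{1}{4}n^{\ell-\beta}\sqrt{mu}
\geq n^{\delta+o(1)}, \qquad m\Delta=Z\sqrt{mu} \geq n^{\delta+o(1)}.
\end{equation}

By (\ref{NP}), the count $N=\#\{i \in A_k:p_i \leq 2u\}$ stochastically dominates
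a Binomial$(m,2u+2\Delta)$ variable. Let $i_0=\lceil m(2u+\Delta) \rceil$.
By Chebyshev's inequality and (\ref{Z}), the conditional probability that $N<i_0$
is at most
$$\frac{2m(u+\Delta)}{(m\Delta)^2}=\frac{2}{Z^2}+\frac{2}{m\Delta} \rightarrow 0.
$$
By (\ref{u}), $u \leq n^{-\ell}$ and $\Delta \leq \epsilon$, so
$1 \leq i_0 \leq \frac{m}{2}$ for large $n$. When $N \geq i_0$ we have
$p_{(i_0)k} \leq 2u$, and therefore
$$\HCt \geq \frac{i_0-2mu}{\sqrt{2mu}} \geq \frac{Z}{\sqrt{2}}
\geq n^{\delta+o(1)}.
$$
This exceeds $(\log n)^3$ for large $n$.
\end{proof}

\subsection{Proofs of Lemmas \ref{point} and \ref{moment}}

\begin{proof}[Proof of Lemma \ref{point}]
If $g \leq 1$ then $ah(\nu)+\frac{1}{2}(1-g) \leq b$ by (\ref{bJ}), so
$$2x \leq (g-1)-2\delta \leq s(g-1)-\delta.
$$
If $g>1$ then $g(\nu,a/g) \leq 1$, because $J$ is convex and $J(0)=0$.
Hence $(a/g)h(\nu) \leq f_{\theta}(\nu,a/g) \leq b$, so
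$$x \leq bg-\beta=b(g-1)-\delta \leq s(g-1)-\delta. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{moment}]
We begin with a classical bound; see Dembo and Zeitouni (1998, Section 5.1).
For $y \geq 0$, the event $\{kI(S_k/k)>y\}$ is the union of the events
$\{tS_k-k\psi(t)>y\}$ over non-zero $t \in \Theta$. Each has $Q_0$-probability at
most $e^{-y}$ by Markov's inequality. Those with $t>0$ place $S_k$ in nested
half-lines, so their union obeys the same bound, and likewise for $t<0$.
Thus $Q_0(kI(S_k/k)>y) \leq 2e^{-y}$. It follows that $G$ is finite almost surely
under $H_0$, and that for every $k$,
$$E_0\big(e^{sKI(Y/K)} \,\big|\, K=k\big)
\leq 1+2\int_0^{\infty}se^{(s-1)y}dy \leq \frac{2}{1-s}.
$$

Since $n^{sG}=e^{sKI(Y/K)}n^{sJ(K/\log n)}$, it remains to bound the mean of the
second factor. Choose $c>0$ such that $(1-s)J(a) \geq a$ for all $a \geq c$.
Using (A1) and (A3), and splitting the sum at $k=c\log n$,
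\begin{align*}
En^{sJ(K/\log n)}
&\leq 1+\sum_{k \geq a_0\log n}e^{\gamma_nk}n^{-(1-s)J(k/\log n)} \\
&\leq 1+(c\log n)n^{c\gamma_n}+\sum_{k \geq 1}e^{(\gamma_n-1)k}=n^{o(1)}. \qedhere
\end{align*}
\end{proof}

{\sc Remarks}. For $\theta>0$ the proof uses only four facts about $h$:
$e^{kh(S_k/k)}$ is the likelihood ratio, $h$ is non-decreasing, $h \leq I$, and
$0<h=I<\infty$ at some point. They also hold when $F_0$ is
Bernoulli$(\frac{1}{2})$ and $F_{\theta}$ is replaced by the point mass at 1,
with $h(\nu)=\log 2$ for $\nu \geq 1$ and $h(\nu)=-\infty$ for $\nu<1$.
Up to reflection this is the limiting case $\theta=-\infty$ that Chan (2023,
Example 5) uses for frequency tables, so Theorem \ref{main} holds there as well.

\section*{References}

\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=0pt}

\item Arias-Castro, E. and Wang, M. (2015). The sparse Poisson means model.
{\it Electron. J. Statist.} {\bf 9}, 2170--2201.

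\item Cai, T.T. and Wu, Y. (2014). Optimal detection of sparse mixtures against
a given null distribution. {\it IEEE Trans. Inform. Theory} {\bf 60}, 2217--2232.

\item Cerf, R. and Petit, P. (2011). A short proof of Cram\'{e}r's theorem in
${\bf R}$. {\it Amer. Math. Monthly} {\bf 118}, 925--931.

\item Chan, H.P. (2023). Thresholding the higher criticism test statistic for
optimality in a heterogeneous setting. arXiv:2311.03763.

\item Cs\'{a}ki, E. (1977). The law of the iterated logarithm for normalized
empirical distribution function. {\it Z. Wahrsch. Verw. Gebiete} {\bf 38},
147--167.

\item Dembo, A. and Zeitouni, O. (1998). {\it Large Deviations Techniques and
Applications}, 2nd ed. Springer, New York.

\item Ditzhaus, M. and Janssen, A. (2018). Detectability of nonparametric
signals: higher criticism versus likelihood ratio. {\it Electron. J. Statist.}
{\bf 12}, 4094--4137.

\item Donoho, D. and Jin, J. (2004). Higher criticism for detecting sparse
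heterogeneous mixtures. {\it Ann. Statist.} {\bf 32}, 962--994.

\item Donoho, D. and Kipnis, A. (2022). Higher criticism to compare two large
frequency tables, with sensitivity to possible rare and weak differences.
{\it Ann. Statist.} {\bf 50}, 1447--1472.

\item Ingster, Y.I. (1997). Some problems of hypothesis testing leading to
infinitely divisible distributions. {\it Math. Methods Statist.} {\bf 6}, 47--69.

\item Kotekal, S. (2021). Statistical limits of sparse mixture detection.
arXiv:2104.02507.

\item Okamoto, M. (1959). Some inequalities relating to the partial sum of
binomial probabilities. {\it Ann. Inst. Statist. Math.} {\bf 10}, 29--35.

\end{list}

\end{document}
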